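\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}[1]{\ensuremath{\mathcal E^{#1}_d}}
\newcommand{\BA}{\textup{\textsf{BA}}}
\newcommand{\FF}{\mathbf F}
\newcommand{\ph}{\varphi}
\newcommand{\pl}{\parallel}
\newcommand{\upd}[2]{\widetilde{#1}\{#2\}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Min}{\op{Min}}
\newcommand{\T}{\mathcal T}
\newcommand{\dt}{\op d}
\newcommand{\nil}{\mathbf 0}

\title{The Complexity of Bounded Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bounded adaptation is the basic safety problem for the calculus of adaptable processes of Bravetti, Di~Giusto, P\'erez and Zavattaro, in which located processes are rewritten at runtime by update patterns. Those authors proved it decidable when patterns have no guarded holes, and left its complexity open. We settle the complexity for both decidable calculi with dynamic topology. For unguarded patterns the problem is complete for the fast-growing class $\FF_{\ph_\omega(0)}$, where $\ph$ is the Veblen function. This level lies far above $\varepsilon_0$. For patterns that keep exactly one copy of the updated process, the problem is complete for the hyper-Ackermannian class $\FF_{\omega^\omega}$. Both lower bounds hold already for the reachability of one error state from one process.
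\end{abstract}

\maketitle

\section{Introduction}

Many verification problems for concurrent systems are decided by algorithms whose termination rests on a well-quasi-order. Such an argument gives no running time, and the strength of the order that happens to be used can be a poor guide to the difficulty of the problem. This paper determines the exact complexity of one such problem, for a calculus in which running processes can be wrapped, copied and erased.

\subsection*{Adaptable Processes and Their Verification}
Bravetti, Di~Giusto, P\'erez and Zavattaro~\cite{BGPZ} extend restriction-free CCS with nested locations $a[P]$ and update prefixes $\upd aU$. An update replaces $a[P]$ by the pattern $U$, with a copy of $P$ in each hole. In the calculus \E1 patterns are arbitrary. In \E2 no hole may occur behind a prefix, and in \E3 there must in addition be exactly one hole. The subscript stands for \emph{dynamic topology}: updates may create and destroy locations.

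The \emph{bounded adaptation} problem (\BA) asks whether a system avoids $k$ consecutive error states, however many modifications from a given set are run alongside it. It is undecidable for \E1. The central positive theorem of~\cite{BGPZ}, proved with Kruskal's theorem, is that it is decidable for \E2, and hence for \E3. The complexity is posed there as an open problem, together with the suggestion of a comparison with reset Petri nets, which are Ackermannian. We know of no later bounds.

\subsection*{Contributions}
We give matching upper and lower bounds in the fast-growing hierarchy of complexity classes~\cite{Schmitz}; see Table~\ref{t:results}.

\begin{thm}\label{th:main}
\BA{} is $\FF_{\ph_\omega(0)}$-complete for \E2 and $\FF_{\omega^\omega}$-complete for \E3. Both lower bounds hold for $k=1$ and an empty set of modifications.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
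 & holes in patterns & known from~\cite{BGPZ} & this paper\\ \hline\hline
\E1 & arbitrary & undecidable & \\ \hline
\E2 & unguarded & decidable & $\FF_{\ph_\omega(0)}$-complete\\ \hline
\E3 & unguarded, exactly one & decidable & $\FF_{\omega^\omega}$-complete
\end{tabular}
\medskip
\caption{Bounded adaptation with dynamic topology.}\label{t:results}
\end{table}

The highest class for which we know of earlier natural complete problems is $\FF_{\varepsilon_0}$~\cite{HSS,DT,BS}. The ordinal $\varepsilon_0=\ph_1(0)$ is only the first term of a sequence $\ph_1(0),\ph_2(0),\dots$ with limit $\ph_\omega(0)$.

The two upper bounds concern the same backward algorithm. We analyse it with two orders on forests, both coarser than Kruskal's. Most of the work goes into the lower bound for \E2, which requires comparing trees of unbounded depth. The calculus cannot maintain the stack of such a comparison reliably. We therefore stamp the stack with ordinals, so that every wrong return lowers a stamp, and we arrange that this loss outweighs anything the faulty run writes afterwards. The stamps are themselves trees, and are compared by a further layer of the same construction.

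\subsection*{Structure of the document}
Section~\ref{s:calc} recalls the calculus, and Section~\ref{s:prelim} collects what we need about ordinals. Sections~\ref{s:upper} and~\ref{s:lower} prove the two bounds for \E2, and Section~\ref{s:three} treats \E3. Section~\ref{s:rw} discusses related work and Section~\ref{s:conc} concludes.

\section{The Calculus and the Bounded Adaptation Problem}\label{s:calc}

\subsection{Syntax and Semantics}
Processes and prefixes are given by
\[
P::=a[P]\ \mid\ P\pl P\ \mid\ \textstyle\sum_{i\in I}\pi_i.P_i\ \mid\ !\pi.P
\qquad\qquad
\pi::=a\ \mid\ \overline a\ \mid\ \upd aU ,
\]
and update patterns by
\[
\E2:\quad U::=P\ \mid\ a[U]\ \mid\ U\pl U\ \mid\ \bullet
\qquad\qquad
\E3:\quad U::=a[U]\ \mid\ U\pl P\ \mid\ \bullet .
\]
We write $U\langle Q\rangle$ for the result of putting $Q$ into the holes of $U$ that are not inside a nested update prefix. A \emph{thread} is a sum or a replication, and $\nil$ is the empty sum.

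We identify a process with a finite unordered labelled forest, in which threads are leaves and the other nodes are locations. It is convenient to allow empty locations and the empty forest $\emptyset$. For any forest, $|F|$ is the number of nodes, $\pl$ is disjoint union, and $\ell[F]$ is the tree with root label $\ell$ and \emph{content} $F$. Ancestors are always proper.

A thread \emph{fires} a prefix by being replaced with the corresponding continuation; a replication also keeps a copy of itself. The reductions of~\cite{BGPZ} then take two forms, each with two \emph{active} nodes.
\begin{enumerate}[(1)]
\item Two distinct threads, anywhere in the forest, fire $a$ and $\overline a$.
\item A thread fires $\upd aU$, and a subtree $a[Q]$ that does not contain this thread is replaced by $U\langle Q\rangle$.
\end{enumerate}

\subsection{Bounded Adaptation}
A process \emph{exhibits} an input or output action $e$ if one of its threads can fire $e$. An instance of \BA{} consists of a process $P$, a finite set $M$ of processes, an action $e$, and a number $k\ge1$ in binary. A \emph{cluster} is the parallel composition of $P$ with any number of copies of members of $M$. The instance is positive if no computation of any cluster has $k$ consecutive states that exhibit $e$.

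Let $\Sigma$ be the set of location names and threads occurring in the instance. Since holes are unguarded, reductions introduce no other labels.

\section{Preliminaries}\label{s:prelim}

\subsection{Ordinals}
Let $\ph_0(\xi)=\omega^\xi$, and let $\ph_{i+1}$ enumerate the fixed points of $\ph_i$; see~\cite{Schutte}. The ordinals below a value of $\ph_i$ are closed under sum, under natural sum $\oplus$, and under $\ph_j$ for $j<i$. Every ordinal $\beta<\ph_\omega(0)=\sup_i\ph_i(0)$ is uniquely a non-increasing sum of terms $\ph_i(\xi)$ with $\xi<\ph_i(\xi)$. Its \emph{norm} $N(\beta)$ is the number of symbols $\ph$ in its hereditary normal form. We use the usual fundamental sequences, where $\lambda$ is a limit and the left-hand sides are in normal form:
\begin{align*}
(\gamma+\ph_i(\xi))[x]&=\gamma+\ph_i(\xi)[x], &
\ph_0(\xi+1)[x]&=\ph_0(\xi)\cdot(x+1),\\
\ph_{i+1}(0)[x]&=\ph_i^{x+1}(1), &
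\ph_{i+1}(\xi+1)[x]&=\ph_i^{x+1}(\ph_{i+1}(\xi)+1),\\
\ph_i(\lambda)[x]&=\ph_i(\lambda[x]), &
\ph_\omega(0)[x]&=\ph_{x+1}(0).
\end{align*}
Induction shows that $N(\lambda[x])\le(x+3)N(\lambda)$ for $\lambda<\ph_\omega(0)$. The next lemma is of a standard kind~\cite{BCW}.

\begin{lem}\label{l:norm}
\begin{enumerate}[(1)]
\item Let $\mu$ be $0$ or a value of $\ph_{i+1}$, and let $\beta$ be below the least value of $\ph_{i+1}$ above $\mu$. Then $\beta<\ph_i^{N(\beta)}(\mu+1)$.
\item If $\beta<\lambda<\ph_\omega(0)$, $\lambda$ is a limit and $N(\beta)\le x$, then $\beta<\lambda[x]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each summand of $\beta$ is either at most $\mu$, or equal to $\ph_j(\zeta)$ with $j\le i$ and $N(\zeta)<N(\beta)$. Apply induction on the norm.

(2) We use induction on $N(\lambda)$. Removing an initial part of the sum reduces the claim to a single term $\lambda$. If $\lambda=\ph_0(\xi+1)$, then $\beta$ is a sum of at most $x$ ordinals $\le\ph_0(\xi)$. If $\lambda$ is $\ph_{i+1}(0)$ or $\ph_{i+1}(\xi+1)$, use~(1). Finally let $\lambda=\ph_i(\mu)$ with $\mu$ a limit. We show by a side induction on $N(\beta)$ that each summand $\ph_j(\zeta)$ of $\beta$ is below $\ph_i(\mu[x])$. For $j<i$, apply the side hypothesis to $\zeta$. For $j=i$ we have $\zeta<\mu$, so $\zeta<\mu[x]$. For $j>i$ the summand is a fixed point of $\ph_i$, so it is below $\mu$, and hence below $\mu[x]$.
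\end{proof}

\subsection{Fast-Growing Complexity Classes}
Let
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\lambda[x]}(x).
\]
Let $\mathcal F_{<\alpha}$ consist of the functions computable in time bounded by a finite iterate of some $F_\beta$ with $\beta<\alpha$. The class $\FF_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathcal F_{<\alpha}$, and hardness refers to many-one reductions in $\mathcal F_{<\alpha}$. This is the definition of Schmitz~\cite{Schmitz}, continued past $\varepsilon_0$. These classes are closed under complement. Recall that $F_3$ eventually dominates every elementary function.

\begin{lem}\label{l:length}
Let $\omega\le\alpha<\ph_\omega(0)$.
\begin{enumerate}[(1)]
\item For every $x$ there is a sequence $\omega^\alpha=\beta_0>\dots>\beta_L=0$ with $L\ge F_\alpha(x)-x$, in which $N(\beta_j)$ is bounded by a fixed elementary function of $j+x+N(\alpha)$.
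\item For every increasing elementary $g$ there is a constant $c$ with the following property. If $\omega^\alpha>\beta_0>\dots>\beta_m$, $N(\beta_j)\le g^j(s)$ for all $j$, and $x\ge4s+c$, then $F_\alpha(x)\ge F_3^{m+1}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $F_{\alpha_1}(\cdots F_{\alpha_r}(y)\cdots)$, where $\alpha_1\ge\dots\ge\alpha_r$, by the pair $(\omega^{\alpha_1}+\dots+\omega^{\alpha_r},y)$. An evaluation step rewrites the last summand. It erases $\omega^0$ and increments $y$, or turns $\omega^{\xi+1}$ into $\omega^\xi(y+1)$, or turns $\omega^\lambda$ into $\omega^{\lambda[y]}$. Evaluation leads from $(\omega^\alpha,x)$ to $(0,F_\alpha(x))$. Each step lowers the ordinal, multiplies its norm by at most $y+4$, and raises $y$ by at most one. This proves~(1).

For (2), choose $c\ge4$ such that $F_3(y)\ge4g(y)+4$ for $y\ge c$. Then
\[
N(\omega^3(\beta_j+1))\le4N(\beta_j)+4\le F_3^j(x).
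\]
By Lemma~\ref{l:norm}(2), a step never jumps over an ordinal of norm at most $y$. The evaluation therefore visits $\omega^3(\beta_0+1)$, and then arrives at $\omega^3\beta_0$ with $y\ge F_3(x)$. For the same reason it next visits $\omega^3(\beta_1+1)$, and so on. It arrives at $\omega^3\beta_m$ with $y\ge F_3^{m+1}(x)$.
\end{proof}

\section{The Upper Bound for \E2}\label{s:upper}

The proof has two steps. We first run the backward algorithm for well-structured systems~\cite{ACJT,FS} with a suitable order, and then bound the number of its iterations.

\subsection{Step (1): The Algorithm}\label{ss:alg}
Write $F\sqsubseteq G$ if $F$ is obtained from $G$ by deleting nodes, the children of a deleted node taking its place. Equivalently, some label-preserving injection from $F$ to $G$ preserves and reflects the ancestor relation. This is the tree inclusion order of~\cite{KM}.

\begin{lem}\label{l:comp}
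\begin{enumerate}[(1)]
\item If $F\sqsubseteq G$ and $F\to F'$, then $G\to G'$ for some $G'\sqsupseteq F'$.
\item If $G\to G'\sqsupseteq H$, then $F\to F'\sqsupseteq H$ for some $F\sqsubseteq G$ with $|F|\le|H|+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Whether two nodes can react depends only on their labels and on the ancestor relation between them. Each node of the result is either new or a copy of an old node. Deleting inactive nodes before the reduction has the same effect as deleting all their copies after it. This gives~(1). For~(2), keep the two active nodes and the originals of the nodes of $H$.
\end{proof}

\begin{rem}
The embeddings in~\cite{BGPZ} are required to preserve least common ancestors. Part~(1) fails for that order. For distinct threads $X$ and $Y$, the forest $b[a[X\pl Y]]$ embeds in $b[c[a[X\pl Y]]]$, but this is no longer so after the update $\upd a\bullet$. Using $\sqsubseteq$ avoids the difficulty.
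\end{rem}

Let $U_0$ be the set of processes over $\Sigma$ that start a computation of $k$ states all exhibiting $e$. Let $U_{j+1}$ consist of $U_j$ and its immediate predecessors. By Lemma~\ref{l:comp}, each $U_j$ is upward closed, and each of its members lies above a member with at most $3k+2j$ nodes. These small members can be listed by exhaustive search.

The algorithm lists them for $j=0,1,\dots$ until it finds the first $m$ with $U_{m+1}=U_m$. It answers negatively exactly when some cluster lies in $U_m$. For this it suffices to try the clusters with at most $3k+2m$ copies of each member of $M$. The running time is elementary in $m$, $k$ and the size of the instance.

If $U_0\ne\emptyset$, choose $G_0\in U_0$ and $G_j\in U_j\setminus U_{j-1}$ for $1\le j\le m$, with $|G_j|\le3k+2j$. The sequence $G_0,\dots,G_m$ is \emph{bad}: no term is below a later one.

\subsection{Step (2): The Length of Bad Sequences}
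We use \emph{types}
\[
A::=0\ \mid\ A+A\ \mid\ A\times A\ \mid\ A^*\ \mid\ T_n(A)\qquad(n\ge0),
\]
each of which denotes a quasi-order. The first four are the empty order, disjoint union, product, and lists under subsequence embedding. The elements of $T_n(A)$ are forests with labels in $\{1,\dots,n\}$ that may also have leaves, called \emph{atoms}, labelled by elements of $A$. They are ordered by $\sqsubseteq$, where an atom may be mapped to any atom with a greater or equal label. We write $[n]$ for the sum of $n$ copies of the singleton type $0^*$.

The size $|A|$ counts symbols, with $T_n$ counting $n+1$. The \emph{measure} $\nu(a)$ of an element is the largest length of a list, or number of nodes of a forest, that occurs in it. We assign ordinals by
\begin{gather*}
o(0)=0,\qquad o(A+B)=o(A)\oplus o(B),\qquad o(A\times B)=\omega^{o(A)\oplus o(B)},\\
o(A^*)=\ph_1(o(A)+1),\qquad o(T_n(A))=\ph_{n+2}(o(A)+1).
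\end{gather*}
Thus $N(o(A))\le2|A|$. Say that $x$ \emph{avoids} $a$ if $a\not\le x$. A map $f$ is a \emph{reflection} if $f(x)\le f(y)$ implies $x\le y$.

\begin{lem}\label{l:res}
For each $a\in A$ there is a type $A/a$ with $o(A/a)<o(A)$, of size elementary in $|A|+\nu(a)$, and a reflection from the elements avoiding $a$ into $A/a$ that does not increase $\nu$.
\end{lem}
\begin{proof}
We use induction on $A$, and then on $a$. For sums, products and lists put
\begin{align*}
(A+B)/a&=A/a+B\quad\text{(and symmetrically)},\\
(A\times B)/(a,b)&=(A/a)\times B+A\times(B/b),\\
A^*/\varepsilon&=0,\\
A^*/aw&=(A/a)^*+(A/a)^*\times\bigl(A\times(A^*/w)\bigr).
\end{align*}
The reflections are evident. In the last case, a list is cut at its first letter $\ge a$, if there is one.

Now let $T=T_n(A)$. Put $T/\emptyset=0$, and $T/a=T_n(A/a)$ for a single atom $a$. Next put
\[
T/\ell[F]=T_{n-1}(A+T/F).
\]
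In a forest avoiding $\ell[F]$, the content of every $\ell$-node avoids $F$. The reflection replaces each topmost subtree with root $\ell$ by an atom coding its content, which eliminates the label $\ell$. Finally, for a tree $s$ and a nonempty forest $F$, put
\[
T/(s\pl F)=\bigl((T/F)\times[n]\bigr)^*\times\bigl(T/s+(T/F)\times A\bigr).
\]
Let $G$ avoid $s\pl F$. If $s\sqsubseteq G$, then $G=G_1\pl s'$ for a tree $s'\sqsupseteq s$, and $G_1$ avoids $F$. Either $s'$ is an atom, or its content again avoids $s\pl F$. Iterating, we obtain
\[
G=G_1\pl\ell_1[\,G_2\pl\ell_2[\cdots G_r\pl\ell_r[H]\cdots]\,].
\]
Here every $G_i$ avoids $F$, and $H$ either avoids $s$ or consists of an atom and a forest avoiding $F$. We code $G$ by the list of the pairs $(G_i,\ell_i)$ together with $H$. An embedding between two such codes gives an inclusion between the forests.

None of these maps increases $\nu$. The inequality $o(A/a)<o(A)$ follows in each case from the closure properties of the values of $\ph_0$, $\ph_1$ and $\ph_{n+2}$. The recursion has depth at most $|A|(\nu(a)+1)$. Each clause adds $O(|A|)$ symbols to at most four recursive results, which gives the bound on the size.
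\end{proof}

\begin{thm}\label{th:up2}
\BA{} for \E2 is in $\FF_{\ph_\omega(0)}$.
\end{thm}
\begin{proof}
Let $n=|\Sigma|$ and $A_0=T_n(0)$. Given the bad sequence $G_j,\dots,G_m$ coded in $A_j$, let $A_{j+1}$ be the residual of $A_j$ by its first term, and reflect the other terms into $A_{j+1}$. The ordinals $o(A_j)$ descend from $\ph_{n+2}(1)$. Their norms are at most $g^j(s)$, for a fixed elementary $g$ and some $s=O(n+k)$.

For a sufficiently large $x=O(n+k)$, Lemma~\ref{l:length}(2) applies with $\alpha=\ph_{x+1}(0)=\omega^\alpha$. It gives
\[
F_{\ph_\omega(0)}(x)=F_\alpha(x)\ge F_3^{m+1}(x)\ge F_3(x+m).
\]
This also holds for all larger $x$. It exceeds the running time for an $x$ that is elementary in the size of the instance.
\end{proof}

\section{The Lower Bound for \E2}\label{s:lower}

We shall force a process to climb through a long sequence of ordinals, and for this it must compare the trees that represent them. There are two obstacles. An update cannot test that one location is a \emph{child} of another, and it cannot discard the context of a location. So the result of a comparison has to be built from scratch, by a recursion whose stack is unreliable. The proof has five steps.
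\begin{enumerate}[(1)]
\item We show that \E2 can run programs that manipulate forests.
\item We introduce a more structured model, with an oracle for comparisons.
\item We build the comparison procedure in layers, each serving as the oracle of the one below.
\item We code ordinals by forests that this procedure can handle.
\item We simulate a Turing machine.
\end{enumerate}

\subsection{Step (1): Forest Programs}
A \emph{forest program} has a nondeterministic finite control, finitely many labels and finitely many pointers to nodes. It starts from a fixed forest, and has the following instructions.
\begin{itemize}
\item Point to an arbitrary node with a given label.
\item Test that two pointed nodes are equal or distinct, or that one is or is not an ancestor of the other. A failed test blocks the run.
\item Replace a pointed subtree $\ell[Q]$ by $U\langle Q\rangle$, for a fixed forest $U$ with at most one hole. Pointers may be set to nodes of $U$.
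\item Replace a pointed subtree by two sibling copies, giving each pointer into it a twin pointer into the second copy.
\end{itemize}

\begin{lem}\label{l:forest}
From a forest program one can compute, in elementary time, an \E2 process that can reach a state exhibiting $e$ if and only if the program can reach its final state.
\end{lem}
\begin{proof}
Nodes become locations. The name of a location consists of its label and the set of pointers on it. The control state records the names of the pointed nodes, each of which occurs exactly once. A transition from $q$ to $q'$ becomes a thread $!q.\pi_1.\cdots.\pi_r.\overline{q'}$ outside all locations. The initial state is a thread $\overline{q_0}$, and the final state releases $e$. We ignore the inert threads $\nil$ that are left behind.

Setting a pointer is a renaming $\upd a{a'[\bullet]}$, and rewriting is an update. For distinct pointed nodes $u$ and $v$, consider the two prefix sequences
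\[
\upd v{v[\bullet\pl\upd u{u[\bullet]}.\overline{ok}]}.ok
\qquad\text{and}\qquad
\upd u{u[\bullet]\pl z[\bullet]}.\upd v\nil.\upd z\nil.\upd v{v[\bullet]} .
\]
The first succeeds exactly when the injected thread is outside $u$, that is, when $u$ is not an ancestor of $v$. The second needs two occurrences of $v$, one to be deleted and one to survive the deletion of $z$. It can therefore succeed only when $u$ is an ancestor of $v$ and the deleted occurrence is the one in $z$. The forest is then restored.

These tests also tell the control which pointers lie in a given subtree. To duplicate $u$, apply $\upd u{u[\bullet]\pl u'[\bullet]}$. Then, for each pointed node below $u$, rename one of its two occurrences and test that it is the one below $u'$.
\end{proof}

\subsection{Step (2): Object Programs}
Fix $h\ge1$. The \emph{data labels} are $\rho_1,\dots,\rho_h$, where $\rho_i$ has \emph{weight} $i$, and finitely many labels of weight $0$. Among the latter are the \emph{dot} $\dt$ and some labels called \emph{brackets}. The \emph{value} of a forest of data labels is defined by
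\[
\val\emptyset=0,\qquad\val{F\pl G}=\val F\oplus\val G,\qquad\val{\ell[F]}=\ph_{\mathrm{weight}(\ell)}(\val F+1).
\]
We shall use two properties of values.
\begin{enumerate}[(V1)]
\item We have $\val F<\val{\ell[F]}$, and lowering the value of a subtree lowers the value of the forest. In particular, $F\sqsubseteq G$ implies $\val F\le\val G$.
\item If removing a subtree $s$ from $F$ leaves $F'$, then $\val F\ge\val s\oplus\val{F'}$.
\end{enumerate}
Property (V2) follows by induction on the depth of $s$. If $s$ lies in the content of a tree, then the value of that tree is a power of $\omega$ exceeding both $\val s$ and the value of what remains of the tree.

An \emph{object} consists of two forests, its \emph{input} and its \emph{tape}. The tape has a \emph{cursor}, an insertion point all of whose ancestors are brackets. For an object $a$, we write $\val a$ for the value of its input. The objects are the leaves of a binary tree. Creating an object \emph{next to} $y$ replaces the leaf $y$ by a node whose children are $y$ and the new object; the new object has an empty tape. We write $xy|z$ if the smallest subtree containing $x$ and $y$ does not contain $z$.

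A \emph{request} names two objects $a_1,a_2$, and imposes on each either no condition, or the condition ``$\le a_j$'', or the condition ``$<a_j$''. A forest $C$ \emph{meets} the request if $\val C\le\val{a_j}$, respectively $\val C<\val{a_j}$, for each condition imposed.

\begin{defi}
An \emph{object program} has a nondeterministic finite control and finitely many variables holding objects. A run starts with three objects $o_0,o_1,o_2$ with empty tapes, and with a request on $o_1,o_2$ whose form is given by the initial state. We call $o_0$ the \emph{target}. Besides assignments, and tests of equality, inequality and $xy|z$, there are the following instructions. In them $b$ is a bracket, $t$ and $\ell$ are not brackets, and new objects are created next to $y$.
\begin{itemize}
\item $x:=\op{copy}(y)$ creates an object with the input of $y$.
\item $(x,x'):=\op{split}(y,\ell)$ chooses an $\ell$-node in the input of $y$. The input of $x$ is its content. The input of $x'$ is that of $y$ without the chosen subtree.
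\item $\op{dot}(y)$ inserts a leaf $\dt$ at the cursor of $y$.
\item $\op{open}(y,b)$ inserts a node $b$ at the cursor and moves the cursor into it.
\item $(y,x):=\op{find}(b,t)$ chooses any object $y$ other than the target, a bracket $b$ above its cursor, and a $t$-node below that bracket. The input of the new object $x$ is the content of the $t$-node.
\item $x:=\op{close}(y,b,t,\ell)$ chooses $b$ and $t$ in the same way on the given $y$, and creates $x$. It then deletes the subtree at $t$, and moves the cursor just outside the bracket. The bracket is relabelled $\ell$; if $\ell$ is omitted, it is replaced by its content.
\item $\op{call}(y,\ell;\text{request})$ inserts $\ell[C]$ at the cursor of $y$. The \emph{answer} $C$ is an arbitrary forest meeting the request.
\end{itemize}
The program is \emph{sound} if, in every halting run, the final tape of the target meets the initial request.
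\end{defi}

A \emph{numeral} is a forest $\dt^n$ of $n\ge0$ dots; its value is $\omega\cdot n$. Let $\T_0=\T_{h+1}$ be the set of numerals. For $1\le i\le h$, the sets $\T_i$ of \emph{terms} are generated as follows. Every numeral is in $\T_i$, and so is
\[
\rho_i[G]\pl D\qquad\text{whenever }G\in\T_{i+1},\ D\in\T_{i-1}\text{ and }\val D<\val{\rho_i[G]}.
\]
We call $\rho_i[G]$ the \emph{head} of this term, $G$ its \emph{rank} and $D$ its \emph{tail}. Two such terms compare first by the values of their ranks, and then by those of their tails. Each $\T_i$ is closed under adding dots.

A program is \emph{complete at level $i$} if the following holds whenever the inputs constrained by the initial request are in $\T_i$ and $C\in\T_i$ meets that request. Some halting run leaves exactly $C$ on the target; in this run, the constrained inputs and the answers of all calls are in $\T_{i+1}$, and all answers have value below $\val C$.

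The program $\Min_0$ makes no calls. It may first discard any condition whose input contains a node of positive weight. It then writes any number of dots. For each dot it splits off a subtree with root $\dt$ from each input that is still constrained. Finally it splits off one more such subtree for each remaining strict condition. By (V1) and (V2), $\Min_0$ is sound. If the constrained inputs are terms, it can produce every numeral that meets the request.

\begin{lem}\label{l:impl}
Let $\Pi$ be an object program that is sound, and complete at level $h$. There is a forest subroutine $\Min$, of size elementary in $h$ and the size of $\Pi$, that takes a request and returns a new object whose input meets it. It changes no existing input. If the constrained inputs are in $\T_h$, it can return every $C\in\T_h$ that meets the request.
\end{lem}
\begin{proof}
An object is represented by a tree with exactly one node labelled $\op{in}$, one labelled $\op{tape}$, and one leaf $\op{cur}$ below $\op{tape}$. The contents of the first two are the input and the tape, and all other nodes are inert. The inner nodes of the binary tree are labelled $\op{fork}$. For $x\ne y$, we test $xy|z$ by choosing a fork above $x$ and $y$ but not above $z$. The nodes chosen by an instruction are located by ancestor tests.

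To create an object next to $y$, wrap $y$ in a fork and duplicate it. In the duplicate, delete $\op{cur}$ and give $\op{in}$ and $\op{tape}$ an inert label. Put the label $\op{in}$ on the node whose content is to be the new input, and add $\op{tape}[\op{cur}]$ below the root. For the second result of $\op{split}$, also delete the twin of the chosen node. Changes to tapes are rewritings at $\op{cur}$ and at the chosen nodes. A call inserts an $\ell$-node and fills it as $\Min_0$ would. This always gives a legal answer, and it can give all the answers required by completeness, since $\T_{h+1}$ consists of numerals.

The subroutine runs $\Pi$ on three new objects. Each is wrapped in a pointed node, so that $\op{find}$ can be confined to the objects of this run. At the end, the tape of the target, without $\op{cur}$, becomes the input of the result.
\end{proof}

\subsection{Step (3): The Comparison Procedure}

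\begin{prop}\label{p:min}
For $0\le i\le h$ there is a sound object program $\Min_i$ that is complete at level $i$. Apart from the answers to its calls, it writes only labels of weight at most $i$. It can be constructed in time elementary in $h$.
\end{prop}

Let $i\ge1$ and $Q=\Min_{i-1}$. The program $\Min_i$ obtains a rank from its oracle, and computes the tail by simulating $Q$. It answers the calls of $Q$ by calling itself recursively, with a smaller rank. We now describe how this recursion is implemented.

\subsubsection*{Stamps}
The program uses a new label $t$, and new brackets $b_r$ indexed by finitely many \emph{roles} $r$. None of these occurs in $Q$. A variable $R$ holds the current rank. \emph{Auxiliary} objects are created next to a fixed object $\op{home}$, or next to other auxiliary objects. There are four macros.
\begin{itemize}
\item $\op{ask}(\text{request})$ takes a new auxiliary object $z$ and executes
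\[
\op{open}(z,b_{\op{aux}});\quad\op{call}(z,t;\text{request});\quad R:=\op{close}(z,b_{\op{aux}},t).
\]
The new input of $R$ meets the request, and it can be any forest that does.
\item $\op{push}(y,r)$ is $\op{open}(y,b_r);\ \op{call}(y,t;\le R)$.
\item $y:=\op{check}(r)$ is $(y,x):=\op{find}(b_r,t);\ \op{ask}(\le R,\le x)$.
\item $\op{pop}(y,r,\ell)$ is $x:=\op{close}(y,b_r,t,\ell);\ \op{ask}(\le R,\le x)$. Again $\ell$ may be omitted.
\end{itemize}

\subsubsection*{Frames and the store}
A \emph{zone} is a pair $(o,f)$ of objects. Its \emph{members} are the objects $y\ne o$ with $yo|f$. If $f$ has just been created next to $o$, the members will be exactly the objects created later next to $o$ or next to members.

A \emph{frame} consists of three zones $(o_j,f_j)$, for $j=0,1,2$. Its \emph{target} is $o_0$, and its members are those of its zones. A frame $\Phi'$ \emph{lies in} $\Phi$ if, for each zone $(o',f')$ of $\Phi'$, some zone $(o,f)$ of $\Phi$ has $f'$ as a member and satisfies one of the following:
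\begin{itemize}
\item $o'=o$, and this object is the target of $\Phi$;
\item $o'$ is a member of $(o,f)$, and $o'f'|o$.
\end{itemize}
The program can test this. It implies that every present or future member of $\Phi'$ is a member of $\Phi$, and that the target of $\Phi'$ is the target or a member of $\Phi$.

The \emph{store} is a zone of auxiliary objects. An \emph{entry} is added by creating a member and executing a $\op{push}$ on it. The role of this push is a finite \emph{record} describing a suspended call.

\subsubsection*{The program}
At the start, the program creates $\op{home}$ next to $o_1$, and then creates $f_j$ next to $o_j$ for $j=0,1,2$. This gives the frame $\Phi_1$, which is kept in dedicated variables. The program creates an empty store and executes \textsc{Enter} at \emph{position} $1$. The position is the intended depth of the recursion; the control only remembers whether it is $1$.

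\smallskip\noindent\textsc{Enter}, with a current frame and a request on its objects $o_1,o_2$, does one of the following.
\begin{enumerate}[(a)]
\item Run $\Min_0$ on $o_0,o_1,o_2$.
\item For each constrained $o_j$, split off a subtree $\rho_i[G_j]$, leaving $A_j$, and choose whether to \emph{settle} $j$. For unconstrained $o_j$, let $A_j$ be a copy of $o_j$. By two successive asks, give $R$ a value that is at most each $\val{G_j}$, and strictly below it if $j$ is settled. Except at position $1$, also require it to be strictly below the previous value of $R$. Then execute
\[
\op{push}(o_0,\op{body});\quad\text{simulate }Q;\quad\op{pop}(o_0,\op{body});\quad\op{call}(o_0,\rho_i;\le R).
\]
Here $Q$ runs on $o_0,A_1,A_2$. Its request has the original conditions for the unsettled $j$, and no others.
\end{enumerate}
After either case, halt if the position is $1$, and otherwise execute \textsc{Return}.

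\smallskip\noindent The \emph{simulation} executes the instructions of $Q$ unchanged, with three exceptions. Every object given to $Q$ or created by it, other than its target, receives $\op{push}(\cdot,\op{id})$. When a $\op{find}$ of $Q$ chooses $y$, we test before going on that $y$ is a member of the current frame and that $\op{check}(\op{id})$ returns $y$. Calls are replaced by the following routine.

\smallskip\noindent\textsc{Call}, for $\op{call}(y,\ell;\text{request on }a_1,a_2)$, builds a new frame. Put $o'_0=y$, let $o'_1,o'_2$ be copies of $a_1,a_2$, and then create $f'_j$ next to $o'_j$ for $j=0,1,2$. The \emph{saved objects} are the values of the variables of $Q$ and the six objects of the new frame, except that the current target is omitted unless it is $y$. Number the distinct saved objects, and execute $\op{push}(\cdot,r)$ on the $r$-th. Add an entry to the store. Its record gives the control state of $Q$, and says which saved object, or the current target, belongs in each variable and each component of the new frame. Then execute \textsc{Enter} at the next position, with the new frame and the given request.

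\smallskip\noindent\textsc{Return} creates a new empty store, sets $\Phi:=\Phi_1$, and goes through positions $p=1,2,\dots$ as follows.
\begin{enumerate}[(1)]
\item Find an entry of the old store, with some record $q$, testing membership in its zone. Consume it by $x:=\op{close}(\cdot,b_q,t)$. Execute $\op{ask}(\le x)$, with the further condition $<R$ if $p>1$. The position is now $p$.
\item Obtain each saved object listed in $q$, other than the target of $\Phi$, by $\op{check}(r)$, and test that it is a member of $\Phi$. Test that the frame $\Phi'$ so obtained lies in $\Phi$.
\item Either add an entry with record $q$ to the new store and go on with $\Phi:=\Phi'$, or \emph{stop}. To stop, pop the role of each saved object, using the label $\ell$ for the object $y$ of the call and no label for the others. Then replace the old store by the new one, and resume $Q$ after its call, with the frame $\Phi$.
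\end{enumerate}

Each level adds a constant number of variables and multiplies the number of control states by at most $2^{h^{O(1)}}$. So the construction is elementary, and the claim about weights is clear. Proposition~\ref{p:min} now follows by induction on $i$ from the next two lemmas. An \emph{invocation} is an execution of \textsc{Enter}, and a \emph{pass} is an execution of \textsc{Return}.

\begin{lem}[Completeness]
If $Q$ is complete at level $i-1$, then $\Min_i$ is complete at level $i$.
\end{lem}
\begin{proof}
We show by induction on $\val C$ that an invocation can write any $C\in\T_i$ that meets its request. We assume that $C$ is a numeral or that its rank is below that of the caller, if there is a caller. For a numeral, use case~(a).

Let $C=\rho_i[G]\pl D$. Each constrained input is then a term $\rho_i[G_j]\pl A_j$ with $\val G\le\val{G_j}$. Split off its head, and settle $j$ exactly when the inequality is strict. Set $R$ to $G$. The tail $D$ meets the request given to $Q$, so $Q$ has a run that produces $D$. Every answer $C'$ in that run satisfies $\val{C'}<\val D<\val{\rho_i[G]}$. Hence $C'$ is a numeral or has a smaller rank than $C$, and the induction hypothesis applies to it.

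In each pass, take the entries in order, choose the true saved objects, and stop at the last entry. Answer every call of $\Min_i$ with the rank of the invocation concerned. These ranks are in $\T_{i+1}$ and have value below $\val C$. The pops remove all the stamps on the target, so exactly $C$ is left.
\end{proof}

\begin{lem}[Soundness]\label{l:sound}
If $Q$ is sound and writes only labels of weight below $i$, answers apart, then $\Min_i$ is sound.
\end{lem}
\begin{proof}
Fix a halting run. A \emph{tag} is a $t$-node on a tape; by its value we mean the value of its content. The \emph{region} of an invocation is the content of the bracket that its caller pushed on its target, without the tag of that push. For the first invocation, it is the whole tape of the target. The \emph{domain} of an invocation consists of its region and the tapes of the members of its frame. In case~(b), its \emph{rank} is the value given to $R$ by the two asks.

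We define \emph{regular} invocations recursively, the first invocation being regular. Let $I$ be a regular invocation at position $d$, with frame $\Phi_d$ and, in case~(b), rank $\gamma$. Let $I_1,\dots,I_{d-1}$ be its chain of callers, with frames $\Phi_p$ and ranks $\gamma_1>\dots>\gamma_{d-1}$. The \emph{lifetime} of $I$ ends when the run halts, or as soon as
\begin{enumerate}[(E1)]
\item the cursor of its target leaves its region, or
\item at some position $p<d$, a pass stops or obtains $\val R<\gamma_p$.
\end{enumerate}
During its lifetime, $I$ is \emph{intact} until
\begin{enumerate}[(D1)]
\item $\val R<\gamma$ at position $d$, or
\item the lifetime of an invocation called by $I$ ends by (E1).
\end{enumerate}
The invocations called by $I$ while it is intact are regular. We shall verify along the way that the following hold when a regular invocation $I$ starts.
\begin{enumerate}[(S1)]
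\item The store has exactly $d-1$ entries. The $p$-th has the record of $I_p$, and its tags have value at most $\gamma_p$.
\item Let $p<d$, and let $r$ be the role of a saved object of $I_p$. Suppose that, in the domain of $I_p$, a bracket $b_r$ is above a cursor and contains a tag of value at least $\gamma_p$. Then this bracket and this tag are the ones pushed by the pending \textsc{Call} of $I_p$.
\end{enumerate}
Our goal is the following claim, which for the first invocation is the lemma.
\begin{quote}
$(*)$ Whenever a pass begins or the run halts during the lifetime of a regular invocation, its region meets its request.
\end{quote}
In case~(a), the region meets the request because $\Min_0$ is sound. If a pass follows, it cannot get beyond position $d-1$ by (S1), so it ends the lifetime. From now on assume that $I$ is in case~(b).

\smallskip\noindent\emph{Confinement.} We show, by induction along the run, that the following hold during the lifetime of $I$. At position $d$ the frame is $\Phi_d$ and $\val R\le\gamma$. At later positions, every push and every call that writes $\rho_i$ is made with $\val R<\gamma$. Only the domain of $I$ and auxiliary objects are written to, and all tags in the domain have value at most $\gamma$.

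Consider a pass at a position $p<d$. The entries $1,\dots,p-1$ have been consumed, and all the others except the $p$-th have values below $\gamma_p$. To avoid (E2), the pass must take the $p$-th entry and, by (S2), the true saved objects. It therefore copies this entry to the new store and arrives at $\Phi_{p+1}$. The entries left for position $d$ were written at positions at least $d$, so their values are at most $\gamma$. From there on, $\val R$ decreases strictly from each position to the next, and each frame lies in the preceding one. Hence all writing takes place where claimed.

A tag is either written by a push or is part of an answer, so its value is at most the current $\val R$. It never grows, because the cursor is never inside a tag. Finally, $\gamma<\gamma_{d-1}$, and a bracket that has ceased to be above the cursor never becomes so again. Hence (S2) persists.

\smallskip\noindent\emph{While $I$ is intact.} The only tags of value $\gamma$ in the domain come from the pushes of $I$ itself. So a $\op{check}(\op{id})$ that does not lower $\val R$ can only return an object of the present simulation of $Q$. The brackets of $Q$ differ from ours, so on such an object $Q$ can reach only what it has written itself. On the target, $Q$ stays inside the bracket $b_{\op{body}}$, since otherwise (E1) occurs. The additional objects do not affect the relation $xy|z$ among those of $Q$. Thus, between calls, the simulation is a run of $Q$.

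When $I$ executes \textsc{Call}, the brackets of its earlier calls have all been popped. Brackets pushed at later positions contain only tags of value below $\gamma$. So (S1) and (S2) hold for the callee.

If $I$ is to remain intact, the lifetime of the callee must end with a pass that stops at position $d$ and keeps $\val R=\gamma$ through all its pops. By (S2), and since (E1) does not occur, these pops remove exactly the brackets and tags pushed by that \textsc{Call}. So $Q$ resumes with the variables and tapes that it had, except that $\ell[C]$ has been inserted at the cursor of $y$, where $C$ is the region of the callee. The store again has $d-1$ entries.

\smallskip\noindent\emph{After $I$ ceases to be intact.} We claim that, for the rest of its lifetime, every call that writes $\rho_i$ is made with $\val R<\gamma$. After (D1), the store used by any later pass has only values below $\gamma$ beyond its first $d-1$ entries, so $\val R<\gamma$ at all positions from $d$ on.

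After (D2), the bracket that $I$ pushed on the target of its callee is no longer above the cursor. The only entry that can give $\val R=\gamma$ at position $d$ is that of $I$. A pass that stops with this entry has to pop the role of that bracket. By (S2) for $I$, which persists as above, this either lowers $\val R$ or causes (E1) for $I$. The claim follows.

\smallskip\noindent\emph{The value of the region.} Put $\theta=\ph_i(\gamma+1)$. Call a forest \emph{low} if each of its trees has one of the following forms:
\begin{itemize}
\item $t[V]$ with $\val V\le\gamma$;
\item $\rho_i[V]$ with $\val V<\gamma$;
\item $\ell[F]$, where $\ell\ne t$ has weight below $i$ and $F$ is low.
\end{itemize}
A low forest has value below $\theta$. All ancestors of the cursor are brackets, and a bracket is only ever relabelled with a label of $Q$. By what we have shown, every instruction therefore keeps the region low, with one possible exception: the final call that writes $\rho_i$, if $I$ makes it while intact. A low region meets the request, because $\theta\le\val{\rho_i[G_j]}\le\val{o_j}$ for each constrained $j$.

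It remains to consider the exception. We prove $(*)$ by downward induction on the position, so we may assume it for the callees of $I$. Then every answer received by $Q$ was legal, and the final tape $D$ of $Q$ meets the request given to $Q$. The pop of $b_{\op{body}}$ kept $\val R=\gamma$ and did not cause (E1). It therefore removed the bracket and the tag pushed by $I$. The region is thus $\rho_i[V]\pl D$, with $\val V\le\gamma$ and $D$ low, and its value is at most $\theta\oplus\val D<\theta\cdot2$.

If $j$ is settled, then $\gamma<\val{G_j}$, so $\theta\cdot2<\val{\rho_i[G_j]}\le\val{o_j}$. If $j$ is constrained and not settled, then $\theta\le\val{\rho_i[G_j]}$ and $D$ satisfies the condition on $A_j$. By (V2), the region satisfies the same condition on $o_j$. As in case~(a), the lifetime ends before anything more is written. This proves $(*)$.
\end{proof}

\subsection{Step (4): Coding Ordinals}

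\begin{lem}\label{l:code}
Let $K\ge1$ and $h=K+2$. There is a map $u$ from the ordinals below $\ph_K(0)$ to $\T_h$ such that $\beta<\beta'$ implies $\val{u(\beta)}<\val{u(\beta')}$. It is computable in time elementary in $K+N(\beta)$.
\end{lem}
\begin{proof}
We define $u_j(\beta)\in\T_{j+2}$ for $0\le j\le K$, and take $u=u_K$. Put $u_0(0)=\rho_2[\emptyset]$. For $\beta=\omega^\sigma n+\delta$ with $n\ge1$ and $\delta<\omega^\sigma$, put
\[
u_0(\beta)=\rho_2[u_1(\sigma)\pl\dt^n]\pl\rho_1[u_0(\delta)].
\]
For $j\ge1$, let $\mu=\ph_j(\sigma)$ be the largest value of $\ph_j$ that is at most $\beta$. If there is none, let $\mu=0$ and $\sigma=-1$, and read $u_{j+1}(-1)$ as $\emptyset$. This is always the case for $j=K$. Let $n$ be least with $\beta<\ph_{j-1}^n(\mu+1)$; by Lemma~\ref{l:norm}(1), $n\le N(\beta)$. Put
\[
u_j(\beta)=\rho_{j+2}[u_{j+1}(\sigma)\pl\dt^n]\pl u_{j-1}(\beta),
\]
where the tail is omitted if $n=0$, that is, if $\beta=\mu$. We call $(\sigma,n)$ the \emph{$j$-th pair} of $\beta$. The $0$-th pair of $0$ is $(-1,0)$.

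If $\sigma\ge0$, then $\ph_j(\sigma)$ is a subterm of the normal form of $\beta$. So a recursive call either lowers the norm or keeps the argument $\beta$. While the argument is kept, the index $j$ moves in one direction only: upwards if $\beta$ is a fixed point of $\ph_j$, and downwards if $\beta$ is not a value of $\ph_j$. The depth of the recursion is therefore $O(K(N(\beta)+1))$, which gives the time bound.

We prove simultaneously, by induction on the total size of the codes involved, that codes are terms and that $\val{u_j(\cdot)}$ is strictly increasing. Values of codes are sums of $\varepsilon$-numbers. Hence, by the induction hypothesis, a lexicographically larger $j$-th pair gives a head of larger value. The $j$-th pair of $\beta$ is weakly increasing in $\beta$. When two distinct ordinals have the same pair, their tails decide the comparison, again by induction. This proves monotonicity.

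It remains to see that the tail of $u_j(\beta)$ has a smaller value than its head, whose value we call $\theta$. For $j=0$, the ordinal $\delta$ has a smaller pair than $\beta$. So $\val{u_0(\delta)}<\theta$, and the ordinals below $\theta$ are closed under $\ph_1$. For $j\ge1$ and $n\ge1$, let $(\sigma',n')$ be the $(j-1)$-th pair of $\beta$. If $\sigma'\ge0$, then $\ph_{j-1}(\sigma')\le\beta<\ph_{j-1}^n(\mu+1)$, so $\sigma'<\ph_{j-1}^{n-1}(\mu+1)$. Thus $\sigma'$ has a smaller $j$-th pair than $\beta$, and $\val{u_j(\sigma')}<\theta$. The head of the tail is $\rho_{j+1}[u_j(\sigma')\pl\dt^{n'}]$, and the ordinals below $\theta$ are closed under $\ph_{j+1}$ and sums. So the tail has value below $\theta$.
\end{proof}

\subsection{Step (5): The Reduction}
Let $\mathcal M$ be a deterministic Turing machine, with its input built in, that halts within $F_{\ph_\omega(0)}(x)$ steps, where $x$ is given in unary. By the definition of the class, deciding whether $\mathcal M$ accepts is $\FF_{\ph_\omega(0)}$-hard. Let $r_*$ be the size of this instance, and put
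\[
\alpha=\ph_{x+1}(0),\qquad K=x+2,\qquad h=K+2 .
\]
In this subsection all ordinals $\beta$ are below $\ph_K(0)$, so there are finitely many of each norm. We use the subroutine $\Min$ obtained from $\Min_h$ by Lemma~\ref{l:impl}.

A forest program keeps a counter as a set of leaves, or \emph{tokens}, below a pointed node. It can add a token, remove a token, or empty the counter. Consider the following program, with objects $A,C$ and counters $\op n,\op m$. The constant $N_0$ is fixed below.
\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
$A:=u(0)$;\quad $\op n:=$ any number\\
repeat any number of times:\\
\>$C:=\Min(\text{no conditions})$;\quad $\op m:=0$\\
\>repeat any number of times:\\
\>\>halve $\op n$;\quad test $\op n\ge1$;\quad \textsc{Round};\quad $\op m:=\op m+1$\\
\>$A:=C$;\quad $\op n:=\op m$\\
test that $\op n\ge N_0$ and that $u(\alpha)$ is included in the input of $A$
\end{tabbing}
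\end{quote}
Halving and the assignment $\op n:=\op m$ move tokens in a loop and then empty what is left. They can produce the correct value, and never a larger one. The last test uses one pointer for each node of $u(\alpha)$.

The routine \textsc{Round} runs a counter program that only moves the tokens of $\op m$ among its counters. A test for zero is implemented by emptying the counter. At the end, tokens are moved back to $\op m$ and the other counters are emptied. A round is \emph{exact} if it loses no token. In that case all its tests for zero were correct.

An exact round with $m$ tokens finds the largest $r$ with $g(r)\le m$. If there is such an $r\ge r_*$, it does the following.
\begin{enumerate}[(i)]
\item It simulates $\mathcal M$ for $r$ steps, and blocks if $\mathcal M$ rejects.
\item It chooses $\beta$ with $N(\beta)\le r$ and builds an object $B$ with input $u(\beta)$. It computes $A':=\Min(\le A,\le B)$ and verifies that $\val{A'}\ge\val{u(\beta)}$.
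\item If some ordinal of norm at most $r$ exceeds $\beta$, it takes the least one, $\beta^+$. It builds an object $B^+$ with input $u(\beta^+)$ and executes $C:=\Min(\le C,\le B^+)$.
\end{enumerate}
All the computations on ordinals and codes take space elementary in $r$. By the usual simulation of Turing machines by counters, $g$ can be taken to be a tower of exponentials whose height does not depend on the instance.

To build a forest, the counter program issues a depth-first traversal of it. On entering a node, the forest program creates a child of the current node, with a temporary label, and moves to it. On leaving, it gives the node its proper label and returns to the parent. The parent is found exactly, because the counter program knows the depth. We choose a temporarily labelled ancestor, and verify that it is deep enough by moving a second pointer upwards through the required number of such ancestors. The temporary labels are data labels of weight $0$ that $\Min$ never writes.

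The verification in (ii) uses the same traversal on the input of $A'$. On entering a node labelled $\ell$, it chooses an $\ell$-node below the current one, marks it with a temporary label, and moves to it. On leaving, it returns to the last marked ancestor as above, and deletes the subtree it has left. By (V2) and induction on the traversed forest, success implies $\val{A'}\ge\val{u(\beta)}$. Success is possible when the input of $A'$ is $u(\beta)$.

An inexact round may build arbitrary forests. Even so, it leaves the input of $A$ unchanged and does not increase $\val C$, because $\Min$ is sound on all inputs.

Let $\alpha=\beta_0>\dots>\beta_L=0$ be the sequence of Lemma~\ref{l:length}(1), and for $j<L$ put
\[
r_j=\max\{r_*,\ j+x+1,\ N(\beta_{j+1})\}.
\]
Write $\exp_j$ for the $j$-th iterate of $y\mapsto2^y$. There is a constant $c$ with $g(r_j)\le\exp_c(r_*+j)$ for all $j<L$. We take $N_0=\exp_c(r_*+1)$, so that $\exp_j(N_0)>g(r_j)$.

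\begin{lem}[Soundness]\label{l:redsound}
If the program can finish, then $\mathcal M$ accepts.
\end{lem}
\begin{proof}
Suppose that the outer loop runs $T$ times, and number the iterations backwards. Thus iteration $j$ turns $(A_{j+1},n_{j+1})$ into $(A_j,n_j)$, where $A_T=u(0)$ and $n_0\ge N_0$. This iteration has at least $n_j$ rounds, each preceded by a halving. So $n_{j+1}\ge2^{n_j}$, and hence $n_j\ge\exp_j(N_0)$.

Each turn of the inner loop raises $\op m$ by at most one. Hence, for every $m<n_j$, iteration $j$ contains an exact round with $m$ tokens. In particular, for $j<L$, it contains one with $r=r_j$.

We show that $\val{A_j}\ge\val{u(\beta_j)}$ for $j\le\min(L,T)$. For $j=0$ this follows from the final test. Assume it for some $j<\min(L,T)$, and let $\beta$ be chosen in the exact round of iteration $j$ with $r=r_j$. By~(ii), $\val{A_{j+1}}\ge\val{u(\beta)}$. If $\beta<\beta_{j+1}$, then $\beta^+\le\beta_{j+1}$, and (iii) gives
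\[
\val{A_j}\le\val{u(\beta_{j+1})}<\val{u(\beta_j)},
\]
a contradiction. So $\beta\ge\beta_{j+1}$, which completes the induction.

Since $A_T=u(0)$, we conclude that $T\ge L$. Iteration $L-1$ therefore simulates $\mathcal M$ correctly for $r_{L-1}\ge L+x\ge F_\alpha(x)=F_{\ph_\omega(0)}(x)$ steps, and does not see it reject.
\end{proof}

\begin{lem}[Completeness]\label{l:redcomp}
If $\mathcal M$ accepts, then the program can finish.
\end{lem}
\begin{proof}
Put $\xi_0=\alpha$ and $n_0=N_0$. While $\xi_j>0$, let $n_{j+1}=2^{n_j}$, and let $\xi_{j+1}$ be the largest ordinal below $\xi_j$ of norm at most $n_j$. This sequence reaches $0$ after finitely many steps. It suffices to show that one iteration can turn $(u(\xi_{j+1}),n_{j+1})$ into $(u(\xi_j),n_j)$.

Choose $C=u(\xi_j)$ and make $n_j$ exact rounds. In a round with parameter $r\le n_j$, let $\beta$ be the largest ordinal of norm at most $r$ with $\beta\le\xi_{j+1}$. Then $\Min$ can return $u(\beta)$ in~(ii). If $\beta^+$ exists, it exceeds $\xi_{j+1}$ and has norm at most $n_j$, so $\beta^+\ge\xi_j$. Hence $\Min$ can return $u(\xi_j)$ again in~(iii).
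\end{proof}

\begin{thm}\label{th:low2}
\BA{} for \E2 is $\FF_{\ph_\omega(0)}$-hard, even with $k=1$ and $M=\emptyset$.
\end{thm}
\begin{proof}
The program is constructed in time elementary in $r_*$. Apply Lemma~\ref{l:forest} to it. By Lemmas~\ref{l:redsound} and~\ref{l:redcomp}, the resulting instance is negative exactly when $\mathcal M$ accepts.
\end{proof}

\section{Complexity Results for \E3}\label{s:three}

\subsection{The Upper Bound}
In \E3 nothing is copied or erased, and nesting can only prevent updates. This suggests a coarser order. Write $F\preceq G$ if there is a label-preserving injection $f$ from $F$ to $G$ such that $f(u)$ is an ancestor of $f(v)$ \emph{only if} $u$ is an ancestor of $v$.

\begin{lem}\label{l:comp3}
In \E3, if $F\preceq G$ and $F\to F'$, then $G\to G'$ for some $G'$ with $F'\preceq G'$.
\end{lem}
\begin{proof}
The images of the two active nodes can react, since $f$ creates no ancestor relation between them. Each inactive node has exactly one copy after the reduction, so $f$ extends to the results by matching up the new nodes. Ancestor relations among the inactive nodes are unchanged. Those among the new nodes are the same on both sides. An inactive node is an ancestor of a new node exactly when it was an ancestor of the active node that produced it. A new node is an ancestor of an inactive node $v$ exactly when it lies above the hole of the pattern and the updated location was an ancestor of $v$. So the condition on $f$ is preserved.
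\end{proof}

The sets $U_j$ of Section~\ref{ss:alg} are therefore upward closed for $\preceq$, and the sequence $G_0,\dots,G_m$ is bad for $\preceq$. To bound its length, let $n=|\Sigma|$.

A \emph{segment} is a forest with one hole, at a leaf. Its \emph{spine} is the set of ancestors of the hole. A segment has \emph{sort} $(S,H)$ if the labels on its spine are in $S$ and its other labels are in $H$. The \emph{degree} of this sort is $(n+1)|H|+|S|$.

A \emph{shape} is a forest labelled by letters of $\Sigma$ and by sorts. Its \emph{instances} are obtained by replacing each node labelled by a sort with a segment of that sort, the children of the node going into the hole. We extend $\preceq$ to segments by treating the hole as a specially labelled leaf. If two instances of a shape are related by $\preceq$ segment by segment, then they are related by $\preceq$.

\begin{lem}\label{l:seg}
Let $X$ be a segment of sort $(S,H)$ with at most $s\ge1$ nodes. Every segment $Y$ of this sort with $X\not\preceq Y$ is an instance of a shape with a hole that has size polynomial in $s+n$ and uses only sorts of smaller degree.
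\end{lem}
\begin{proof}
Let $w$ be a word listing $S$. Read the spine of $Y$ upwards from the hole, and match $w^s$ greedily as a subsequence. The part that is read consists of at most $sn$ matched nodes, separated by segments of sorts $(S\setminus\{b\},H)$ with $b\in S$. If the match fails, this describes all of $Y$, and we are done. Otherwise $Y$ is obtained by putting this part $Y_2$ into the hole of a segment $Y_1$ of sort $(S,H)$.

Put $c=(sn)^2$. Suppose that for every $a\in H$ there is an antichain of $c$ nodes labelled $a$ off the spine of $Y_1$. Choose $s$ nodes from each of these antichains, independently and uniformly. A node has at most one ancestor in any antichain, so two choices are equal or comparable with probability at most $2/c$. There are fewer than $c/2$ pairs of choices. Hence some antichain off the spine of $Y_1$ has $s$ nodes of each label in $H$. Map the nodes off the spine of $X$ into it, and map the spine of $X$, in order, into the matched nodes of $Y_2$. This shows $X\preceq Y$, a contradiction.

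So, for some $a\in H$, there are fewer than $c$ lowest $a$-nodes off the spine of $Y_1$. The paths from these nodes and from the hole up to the roots contain the spine and all the $a$-nodes of $Y_1$. Cut these paths at their ends and at their branching points. This exhibits $Y_1$ as an instance of a shape with $O(c)$ nodes, all of whose sorts are $(\Sigma,H\setminus\{a\})$. This sort has a smaller degree than $(S,H)$.
\end{proof}

\begin{thm}\label{th:up3}
\BA{} for \E3 is in $\FF_{\omega^\omega}$.
\end{thm}
\begin{proof}
To a shape assign the natural sum of the ordinals $\omega^{\text{degree}}$ over its nodes labelled by sorts. To a finite list of shapes, with ordinals $\zeta_1,\dots,\zeta_r$, assign $\omega^{\zeta_1}\oplus\dots\oplus\omega^{\zeta_r}$.

We maintain a list whose instances include $G_j,\dots,G_m$. Initially it consists of the shape with one node, of sort $(\emptyset,\Sigma)$. At stage $j$, choose a shape $\tau$ in the list of which $G_j$ is an instance. Any later term that is an instance of $\tau$ has a segment that is not above the corresponding segment of $G_j$. So we may replace $\tau$ by all the shapes obtained from it by substituting, for one of its nodes, one of the shapes allowed by Lemma~\ref{l:seg}.

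This lowers the ordinal of the list, which starts at $\omega^{\omega^{n(n+1)}}$. The new size of the list is elementary in the old size and in $n+|G_j|$. Lemma~\ref{l:length}(2), with $\alpha=\omega^{x+1}$, now gives $F_{\omega^\omega}(x)=F_\alpha(x)\ge F_3(x+m)$ for all $x$ above a polynomial in $n+k$. We conclude as in Theorem~\ref{th:up2}.
\end{proof}

\subsection{The Lower Bound}
A \emph{lossy channel system} is a finite control with FIFO channels from which messages may disappear at any time. Deciding whether a given control state is reachable from the initial state with empty channels is $\FF_{\omega^\omega}$-hard~\cite{CS}; see also~\cite{Schmitz}. We may assume that a loss occurs only just before a read, and that it removes the messages ahead of the one being read.

\begin{thm}\label{th:low3}
\BA{} for \E3 is $\FF_{\omega^\omega}$-hard, even with $k=1$ and $M=\emptyset$.
\end{thm}
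\begin{proof}
We describe one channel; different channels use disjoint names. The channel is a chain of nested locations, initially $r[c[\nil]]$. It always has the outermost location $r$ and exactly one location $c$. Its messages are the names strictly between them, the oldest being innermost. Transitions from $q$ to $q'$ that write and read $a$ become, respectively,
\[
!q.\upd r{r[a[\bullet]]}.\overline{q'}
\qquad\text{and}\qquad
!q.\upd a{z[\bullet\pl\upd c\bullet.\overline{ok}]}.ok.\upd z{c[\bullet]}.\overline{q'} .
\]
All these patterns belong to \E3. A read chooses some location $a$. If it is inside $c$, the injected thread cannot update $c$, and the run blocks. Otherwise $c$ is dissolved and the chosen location becomes the new $c$. This consumes the message and loses all older ones. We start with a thread $\overline{q_0}$, and let the given control state release $e$. Then $e$ can be exhibited exactly when that state is reachable.
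\end{proof}

Theorems~\ref{th:up2}, \ref{th:low2}, \ref{th:up3} and~\ref{th:low3} together prove Theorem~\ref{th:main}.

\section{Related Work and Discussion}\label{s:rw}

\subsection{Adaptable Processes}
The calculi, the problem, and the use of a backward algorithm over a tree order are due to Bravetti, Di~Giusto, P\'erez and Zavattaro~\cite{BGPZ}. The same authors later extended their decidability and undecidability results to a temporal logic~\cite{BGPZ2}. Theorem~\ref{th:main} shows that both dynamic calculi are much harder than reset nets. It also separates \E2 from \E3, which have the same entries in the classification of~\cite{BGPZ}.

\subsection{Upper Bounds}
Bounding bad sequences by residuals and norm-preserving reflections follows Schmitz and Schnoebelen~\cite{SS}. The use of ordinal norms in Section~\ref{s:prelim} follows Buchholz, Cicho\'n and Weiermann~\cite{BCW}. Friedman and Weiermann~\cite{FW} showed that the Veblen functions bound the maximal order types of tree embeddings that need not preserve infima; see also Smirnov~\cite{Smirnov}. Those results concern orders coarser than $\sqsubseteq$. The step of Lemma~\ref{l:res} that removes a label by turning subtrees into atoms is of the kind used there.

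\subsection{Lower Bounds}
Coverability is $\FF_{\varepsilon_0}$-complete for priority channel systems~\cite{HSS} and for nested counter systems~\cite{DT}. Balasubramanian and Schmidt~\cite{BS} repaired the latter proof, and obtained complete problems for every finite tower of $\omega$'s. Their gadgets for the lossy minimum of two ordinals are the closest precedent for our procedure $\Min$. They work on trees of bounded height, so the finite control can keep track of the recursion. In our setting it cannot, and this is the purpose of Lemma~\ref{l:sound}.

Replacing tests for zero by resets against a token budget is taken from Schnoebelen~\cite{Schnoebelen}. The idea that one of many repeated lossy runs must be exact appears in Mayr~\cite{Mayr}, and in the undecidability proofs of~\cite{BGPZ}. We use it by counting the budget upwards, which removes the need for a forward computation of the fast-growing function.

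\section{Concluding Remarks}\label{s:conc}

We have determined the complexity of bounded adaptation for both decidable calculi with dynamic topology. Allowing updates to copy and erase processes raises it from $\FF_{\omega^\omega}$ to $\FF_{\ph_\omega(0)}$.

We have not classified the calculi with static topology. Their encoding into the dynamic calculi, given in~\cite{BGPZ}, transfers our upper bounds, but we do not expect these to be tight. Static unguarded patterns seem the most interesting case, since a cluster then has arbitrarily many locations whose contents can be duplicated separately. It would also be interesting to know whether Proposition~\ref{p:min} yields lower bounds beyond $\varepsilon_0$ for other systems that rewrite trees of unbounded depth.

\end{document}
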